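\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Wall}{\mathcal W}
\newcommand{\Nb}{\mathcal N}
\DeclareMathOperator{\hgt}{ht}

\title{A short proof of rigidity for bipolar Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caprace and Przytycki proved that all Coxeter generating sets of a bipolar Coxeter group are conjugate. We give a short proof which needs only the first properties of root systems and Neumann's separation lemma. In a separate section we obtain a simple criterion for bipolarity in terms of the Coxeter graph.
\end{abstract}

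\maketitle

\section{Introduction}

A Coxeter generating set equips a group with walls and half-spaces, and a second generating set may produce quite different ones. Caprace and Przytycki \cite{CP11} singled out a class of groups in which the half-spaces can be recognised from far away.

Consider a finitely generated Coxeter group $W$, a Coxeter generating set $S$ and its Cayley graph $X$. One calls $s\in S$ \textbf{bipolar} if, for every integer $k\geq 1$, the points of $X$ at distance greater than $k$ from the wall of $s$ form exactly two connected components. The group $W$ is \textbf{bipolar} if $S$ can be chosen so that this holds for every $s\in S$. Our purpose is to give an elementary proof of the main result of \cite{CP11}.

\begin{thm}[{\cite[Theorem 1.4]{CP11}}]\label{thm:main}
If $W$ is bipolar, then its Coxeter generating sets form a single conjugacy class.
\end{thm}

This theorem covers the rigidity results of Charney--Davis \cite{CD} for groups acting on contractible manifolds, and of Franzsen--Howlett--M\"uhlherr \cite{FHM} and Caprace--M\"uhlherr \cite{CM} for infinite irreducible $2$-spherical groups.

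The proof in \cite{CP11} first shows that the reflections do not depend on the generating set, using the Davis complex and its boundary. It then matches the half-spaces of two generating sets and checks that the resulting pairs are geometric. This involves the Parallel Wall Theorem \cite{BH}, Deodhar's theorem on reflection subgroups \cite{Deo89} and the geometry of triangle groups, with separate cases for intersecting walls, disjoint walls and infinite dihedral factors. It concludes with a theorem of H\'ee \cite{Hee} (see also \cite{HRT}). A second route, indicated in \cite{CP11}, passes through twist-rigidity \cite{CP10}. That work takes the $2$-spherical case as an input, as does Fioravanti's recent proof of the Twist Conjecture \cite{Fio}.

We keep from \cite{CP11} the idea of matching half-spaces by their behaviour far from the walls, but use none of the results just listed. The point is that the matching, viewed as a map of root systems, changes the sign of only \emph{finitely many} roots. Neumann's lemma moves any finite configuration of roots off this exceptional set, and it follows that the matching preserves acute angles. One then removes the exceptional roots one at a time, as in the classical proof that simple systems are conjugate (see \cite[Theorem~1.4]{Hum} and \cite[Proposition~5.9]{Kac}). Dyer \cite{Dyer} compares positive systems in a related way, under a closedness hypothesis in place of our finiteness.

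The same language gives a quick test for bipolarity. As in \cite{CP11}, the \textbf{Coxeter graph} has vertex set $S$, and distinct $s,t$ are \textbf{adjacent} if $st$ has finite order. A subset of $S$ is \textbf{spherical} if it generates a finite group.

\begin{thm}\label{thm:char}
All elements of $S$ are bipolar if and only if, for each $K\subset S$ having a spherical irreducible component, the set $S\setminus K$ spans a non-empty connected subgraph of the Coxeter graph.
\end{thm}

This replaces the criterion stated in \cite[Theorem~1.2]{CP11}, whose conditions turn out not to be sufficient (Example~\ref{ex}). When the Coxeter graph is complete, our two theorems give at once the result of \cite{CM,FHM}.

\begin{cor}
If $W$ is infinite, $S$ is irreducible and any two elements of $S$ are adjacent, then every Coxeter generating set of $W$ is conjugate to $S$.
\end{cor}

Section~\ref{sec:cox} contains notation and three short lemmas, and Section~\ref{sec:rig} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:char}, which is not needed for rigidity, is devoted to Theorem~\ref{thm:char}. In Appendix~\ref{app} we check that our argument also applies directly to the definition of bipolarity by poles. Statements of \cite{CP11} are quoted from its arXiv version.

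\section{Coxeter groups}\label{sec:cox}

\subsection{Preliminaries}

Recall that no proper subset of $S$ generates $W$; in particular $S$ is finite. We write $\ell$ for the word length and $m_{st}$ for the order of $st$. The geometric representation of $W$ has a basis of \textbf{simple roots} $\alpha_s$, for $s\in S$, and an invariant symmetric form given by $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. The set $\Phi$ of \textbf{roots} consists of the vectors $w\alpha_s$ with $w\in W$. The \textbf{height} $\hgt(v)$ of a vector is the sum of its coordinates. We use the following facts from \cite[Sections 5.3--5.7]{Hum}.

\begin{enumerate}[(R1)]
\item Each root $\alpha$ satisfies $(\alpha,\alpha)=1$. Its coordinates are all non-negative or all non-positive, and accordingly we write $\alpha>0$ or $\alpha<0$.
\item To each root $\alpha$ corresponds a reflection $r_\alpha\in W$, which acts by $r_\alpha v=v-2(\alpha,v)\alpha$. We have $r_{\alpha_s}=s$ and $r_{w\alpha}=wr_\alpha w^{-1}$, and $r_\alpha=r_\beta$ holds exactly when $\beta=\pm\alpha$.
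\item The number of positive roots made negative by $w$ is $\ell(w)$, and $\ell(ws)<\ell(w)$ is equivalent to $w\alpha_s<0$. In particular $s$ changes the sign of $\pm\alpha_s$ only.
\end{enumerate}

The graph $X$ has vertex set $W$, edges $\{x,xs\}$ and metric $d(x,y)=\ell(x^{-1}y)$. The \textbf{wall} $\Wall_\alpha$ is the fixed set of $r_\alpha$ in $X$. It consists of the midpoints of the edges along which the sign of $x^{-1}\alpha$ changes, and this sign tells in which of the two \textbf{half-spaces} the vertex $x$ lies. For an integer $k\geq 1$, let $\Nb_k(\Wall_\alpha)$ be the closed $k$-neighbourhood of the wall, and put
$$E_k=\{\beta\in\Phi \mid d(1,\Wall_\beta)\leq k\}.$$
This set is finite and satisfies $E_k=-E_k$. A vertex $x$ lies in $\Nb_k(\Wall_\alpha)$ exactly when $x^{-1}\alpha\in E_k$.

\subsection{Two classical lemmas}

The first is P.~M.~Neumann's separation lemma \cite{PMN}, which is equivalent to B.~H.~Neumann's lemma on coverings by cosets \cite{BHN}. The second goes back to Deodhar \cite{Deo82} and Richardson \cite{Ric}. We recall the standard proofs.

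\begin{lemma}\label{lem:neumann}
Let a group $G$ act on a set with all orbits infinite. For any finite subsets $A,B$ there is $g\in G$ with $gA\cap B=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. Pick $a\in A$ and $a_0\in Ga\setminus B$. For each $b\in B\cap Ga$ choose $g_b$ with $g_ba_0=b$. By induction some $h\in G$ moves $A\setminus\{a\}$ off $B$ and off all the sets $g_bB$. If $ha\notin B$, take $g=h$. If $ha=b\in B$, take $g=g_b^{-1}h$.
\end{proof}

\begin{lemma}\label{lem:inv}
Every $w\in W$ with $w^2=1$ is a product of reflections in pairwise orthogonal roots.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$. For $w\neq1$ choose $s\in S$ with $w\alpha_s<0$. If $w\alpha_s\neq-\alpha_s$, then $sw\alpha_s<0$. Hence $\ell(sws)<\ell(sw)=\ell(ws)<\ell(w)$, and we conjugate a decomposition of $sws$ by $s$. If $w\alpha_s=-\alpha_s$, then $s$ commutes with $w$, and by induction $ws=r_{\alpha_1}\cdots r_{\alpha_n}$ with pairwise orthogonal $\alpha_i$. This element negates each $\alpha_i$ and fixes $\alpha_s$, so $\alpha_s$ is orthogonal to each $\alpha_i$.
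\end{proof}

\subsection{A sign change far from three walls}

The next lemma treats finite and infinite dihedral subgroups together.

\begin{lemma}\label{lem:sign}
Assume that all $W$-orbits in $\Phi$ are infinite, and let $E\subset\Phi$ be finite. Let $\alpha,\beta$ be non-orthogonal roots and put $\gamma=r_\alpha\beta$. Then there is $w\in W$ such that $w\alpha,w\beta,w\gamma\notin E$ and the roots $w\beta,w\gamma$ have opposite signs.
\end{lemma}

\begin{proof}
Put $g=r_\alpha r_\beta$, $\kappa=(\alpha,\beta)$ and $\varepsilon=4\kappa^2>0$. We have $g\beta=-\gamma=2\kappa\alpha-\beta$ and $g^{-1}\beta=r_\beta\gamma=(\varepsilon-1)\beta-2\kappa\alpha$, so that
\begin{equation}\label{eq:rec}
g\beta+g^{-1}\beta=(\varepsilon-2)\beta.
\end{equation}
Fix an integer $m\geq 1+2/\varepsilon$. By Lemma~\ref{lem:neumann} there is $u\in W$ such that $ug^j\alpha$, $ug^j\beta$ and $ug^j\gamma$ lie outside $E$ for $0\leq j\leq m$. It suffices to show that one of the numbers
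$$q_j=\frac{\hgt(ug^j\gamma)}{\hgt(ug^j\beta)}=-\frac{\hgt(ug^{j+1}\beta)}{\hgt(ug^j\beta)}\qquad(0\leq j\leq m)$$
is negative, for then we can take $w=ug^j$. Applying $ug^j$ to \eqref{eq:rec} and taking heights gives $q_j=2-\varepsilon-1/q_{j-1}$ for $1\leq j\leq m$. Suppose that all the $q_j$ are positive. Then $q_1<2$, and the inequality $2-1/q\leq q$, valid for $q>0$, gives $q_j\leq q_{j-1}-\varepsilon$. Thus $q_m<2-(m-1)\varepsilon\leq0$, a contradiction.
\end{proof}

\section{Rigidity of bipolar Coxeter groups}\label{sec:rig}

Throughout this section all elements of $S$ are bipolar. We fix a second Coxeter generating set $S'$, with root system $\Phi'$ and word length $\ell'$. The symbols $X,d,\ell,\Wall_\alpha$ and $E_k$ continue to refer to $S$.

\subsection{Bipolarity and matchings}

Every wall is a translate of the wall of a generator, and its reflection swaps the two half-spaces. Our hypothesis is therefore equivalent to the following.

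\begin{enumerate}
\item[(B)] For every $\alpha\in\Phi$ and $k\geq1$, the vertices $x$ with $x^{-1}\alpha>0$ and $x^{-1}\alpha\notin E_k$ span a non-empty connected subgraph of $X$.
\end{enumerate}

In particular no orbit $W\alpha$ is contained in any $E_k$. So all $W$-orbits in $\Phi$ are infinite.

\begin{defin}
A \textbf{matching} is a $W$-equivariant map $\Phi'\to\Phi$, written $\rho\mapsto\bar\rho$, such that $r_{\bar\rho}=r_\rho$ for all $\rho$, and $\bar\rho$ has the sign of $\rho$ for all but finitely many $\rho$. The roots whose sign is changed are called \textbf{exceptional}.
\end{defin}

A matching satisfies $\overline{-\rho}=\overline{r_\rho\rho}=r_{\bar\rho}\bar\rho=-\bar\rho$. Since $\bar\rho$ determines $r_\rho$, and hence $\rho$ up to sign, a matching is injective.

\subsection{Reflections}

We show in one step that the reflections of $S'$ are reflections of $S$ and that the half-spaces correspond.

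\begin{prop}\label{prop:match}
There exists a matching.
\end{prop}

\begin{proof}
By (R3) for $S'$, each $s\in S$ changes the sign of only finitely many $\sigma\in\Phi'$. Choose $k\geq 1$ with $\ell(r_\sigma)\leq k$ for all these $\sigma$ and all $s\in S$.

Fix $\rho\in\Phi'$ and put $r=r_\rho$. For a vertex $x$ of $X$, let $f(x)$ be the sign of $x^{-1}\rho$. Then $f(rx)=-f(x)$. If $f(x)\neq f(xs)$ for some $s\in S$, then by the choice of $k$ we have
$$d(x,rx)=\ell(x^{-1}rx)=\ell(r_{x^{-1}\rho})\leq k.$$

Consider any $\alpha\in\Phi$ with $r\alpha=-\alpha$. The wall $\Wall_\alpha$ separates every vertex $x$ from $rx$, so $d(x,\Wall_\alpha)\leq d(x,rx)$. Hence $f$ does not change along the edges outside $\Nb_k(\Wall_\alpha)$. By (B), it is constant on the vertices of each of the two components of $X\setminus\Nb_k(\Wall_\alpha)$. The two values are opposite, since $r$ swaps these components. So, after possibly replacing $\alpha$ by $-\alpha$, we obtain
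\begin{equation}\label{eq:agree}
w\rho \text{ and } w\alpha \text{ have the same sign whenever } w\alpha\notin E_k.
\end{equation}

By Lemma~\ref{lem:inv} we can write $r=r_{\alpha_1}\cdots r_{\alpha_n}$ with pairwise orthogonal $\alpha_i\in\Phi$. Each $\alpha_i$ is negated by $r$, so we may assume that it satisfies \eqref{eq:agree}. Suppose that $n\geq2$. Lemma~\ref{lem:neumann} gives $w$ with $w\alpha_1,w\alpha_2\notin E_k$. By \eqref{eq:agree}, the roots $w\alpha_1$ and $w\alpha_2$ have the same sign. The same reasoning with $wr_{\alpha_1}$ in place of $w$ shows that $-w\alpha_1$ and $w\alpha_2$ have the same sign. This is absurd, so $n=1$.

Thus there is a root $\alpha$ with $r_\alpha=r_\rho$ satisfying \eqref{eq:agree}. It is unique, because $W\alpha\not\subset E_k$ prevents $-\alpha$ from satisfying \eqref{eq:agree} as well. Call it $\bar\rho$. Since $k$ does not depend on $\rho$, for each $u\in W$ the root $u\bar\rho$ has the two properties defining $\overline{u\rho}$. So the map is equivariant. Finally, \eqref{eq:agree} with $w=1$ shows that an exceptional $\rho$ satisfies $\bar\rho\in E_k$, which leaves finitely many possibilities for $r_\rho$ and hence for $\rho$.
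\end{proof}

\subsection{Rigidity}

Fix a matching. As it is injective and equivariant, all $W$-orbits in $\Phi'$ are infinite too.

\begin{lemma}\label{lem:acute}
If $\rho,\sigma\in\Phi'$ satisfy $(\rho,\sigma)>0$, then $(\bar\rho,\bar\sigma)>0$.
\end{lemma}

\begin{proof}
Put $\tau=r_\rho\sigma$, so that $\bar\tau=r_{\bar\rho}\bar\sigma$. Lemma~\ref{lem:sign}, applied in $\Phi'$, gives $w\in W$ such that none of $w\rho,w\sigma,w\tau$ is exceptional and $w\sigma,w\tau$ have opposite signs. We take heights in the equations
$$w\sigma-w\tau=2(\rho,\sigma)\,w\rho,\qquad w\bar\sigma-w\bar\tau=2(\bar\rho,\bar\sigma)\,w\bar\rho.$$
The first shows that $w\sigma$, $-w\tau$ and $w\rho$ all have the same sign. Hence so do $w\bar\sigma$, $-w\bar\tau$ and $w\bar\rho$, and the second gives $(\bar\rho,\bar\sigma)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that $S'$ is conjugate to $S$. Replacing $S'$ by $wS'w^{-1}$ amounts to keeping $\Phi'$ and translating its simple and positive roots by $w$. This changes finitely many signs, so our map remains a matching. Make such a replacement so that the finite set
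$$F=\{\rho\in\Phi' \mid \rho>0,\ \bar\rho<0\}$$
has the least possible size. Then $F$ contains no simple root $\rho$. Indeed, conjugating $S'$ by $r_\rho$ would change the signs of $\pm\rho$ only, and would turn $F$ into $F\setminus\{\rho\}$.

Suppose that $F$ is non-empty, and take $\sigma\in F$ of least height. Since $\sigma>0$ and $(\sigma,\sigma)=1$, some simple root $\rho\in\Phi'$ satisfies $(\rho,\sigma)>0$. As $\sigma\neq\rho$, the root $\tau=r_\rho\sigma$ is positive, and its height is smaller than that of $\sigma$. So neither $\rho$ nor $\tau$ lies in $F$, which means that $\bar\rho>0$ and $\bar\tau>0$. By Lemma~\ref{lem:acute}, the root
$$\bar\sigma=\bar\tau+2(\bar\rho,\bar\sigma)\bar\rho$$
is then positive. This contradicts $\sigma\in F$.

Hence $F$ is empty, and the matching preserves all signs. Let $s\in S$. If $s$ makes a positive root $\rho\in\Phi'$ negative, then it does the same to $\bar\rho$, so $\bar\rho=\alpha_s$. There is at most one such $\rho$, so (R3) gives $\ell'(s)\leq1$. Thus $S\subset S'$. Since no proper subset of $S'$ generates $W$, we have $S=S'$.
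\end{proof}

\section{Characterisation of bipolar Coxeter groups}\label{sec:char}

We now drop the assumption that the elements of $S$ are bipolar. For $K\subset S$ we write $W_K=\langle K\rangle$. We shall use three more standard facts.

\begin{enumerate}
\item[(R4)] Any two reduced words for an element of $W$ are related by braid moves \cite[Theorem 3.3.1]{BB}.
\item[(R5)] A subset $I\subset S$ is spherical if the form is positive definite on the span of the $\alpha_s$ with $s\in I$ \cite[Theorem 6.4]{Hum}.
\item[(R6)] Fix $\alpha\in\Phi$ and put $h(x)=\pm d(x,\Wall_\alpha)$, the sign being that of $x^{-1}\alpha$. If $h(x)>0$, then $h(xs)-h(x)$ equals $1$, $0$ or $-1$ according as $(x^{-1}\alpha,\alpha_s)$ is negative, zero or positive \cite[Lemma~1.7]{BH}.
\end{enumerate}

The following is a variant of \cite[Lemma 8.2]{CP10}.

\begin{lemma}\label{lem:sph}
Let $\beta$ be a positive root and let $K\subset S$. Suppose that $(\beta,\alpha_s)\geq0$ for all $s\in K$, with strict inequality for some $j\in K$. Then the irreducible component $I$ of $j$ in $K$ is spherical.
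\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, the least eigenvalue $\lambda$ of the Gram matrix of $(\alpha_s)_{s\in I}$ has an eigenvector $v=\sum_{s\in I}v_s\alpha_s$ with all $v_s>0$. Then $(\alpha_s,v)=\lambda v_s$ for $s\in I$, and $(\alpha_s,v)\leq0$ for $s\notin I$. Writing $\beta=\sum c_s\alpha_s$, we get $0<(\beta,v)\leq\lambda\sum_{s\in I}c_sv_s$. So $\lambda>0$ and (R5) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\textbf{Necessity.} Assume (B). Let $I$ be a spherical irreducible component of $K$ and let $r\in I$. As $W_K=W_I\times W_{K\setminus I}$, the orbit $W_K\alpha_r$ is finite. Hence $W_K$ lies in the $k$-neighbourhood $\Nb$ of the wall of $r$, for some $k$. In particular $K\neq S$.

Suppose that $S\setminus K$ is the disjoint union of non-empty sets $S_1,S_2$ with no edges between them. Let $Y_i$ be the set of elements having a reduced word whose first letter outside $K$ lies in $S_i$. No braid move involves both $S_1$ and $S_2$, so by (R4) the sets $W_K,Y_1,Y_2$ partition $W$. By adding a letter at either end of a reduced word, we see that no edge of $X$ joins $Y_1$ to $Y_2$, that $rY_i=Y_i$, and that $sY_1\subset Y_2$ for $s\in S_2$.

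The two components of $X\setminus\Nb$ avoid $W_K$ and are swapped by $r$. Hence all their vertices lie in the same $Y_i$, say in $Y_1$. Pick $s\in S_2$. By Lemma~\ref{lem:neumann} there is $x$ with $x^{-1}\alpha_r,\ x^{-1}s\alpha_r\notin E_k$. Then both $x$ and $sx$ lie outside $\Nb$, hence in $Y_1$. This contradicts $sY_1\subset Y_2$.

\smallskip\noindent
\textbf{Sufficiency.} We push paths away from a wall across polygons, as in the proof of \cite[Theorem 4.1]{CP11}. Fix $\alpha$ and $h$ as in (R6), and let $X_n$ be the subgraph spanned by the vertices with $h>n$. The half-space $X_0$ is non-empty and connected. To obtain (B), we show that this property passes from $X_n$ to $X_{n+1}$.

Let $x$ be a vertex with $h(x)=n+\frac12$. Put $\beta=x^{-1}\alpha$ and
$$A=\{s\in S\mid(\beta,\alpha_s)<0\},\qquad U=\{s\in S\mid(\beta,\alpha_s)=0\}.$$
Since $(\beta,\beta)=1$, we have $A\cup U\neq S$. So Lemma~\ref{lem:sph} applies to $K=S\setminus A$, and to $K=S\setminus(A\cup\{u\})$ for each $u\in U$. By hypothesis, $A$ is therefore non-empty and connected, and each $u\in U$ is adjacent to an element of $A$.

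Let $a\in A$ and $b\in A\cup U$ be adjacent, so that the coset $x\langle a,b\rangle$ spans a polygon. If $w\in\langle a,b\rangle$ and $s\in\{a,b\}$ satisfy $\ell(ws)>\ell(w)$, then $w\alpha_s$ is a non-negative combination of $\alpha_a$ and $\alpha_b$. Hence $(w^{-1}\beta,\alpha_s)=(\beta,w\alpha_s)\leq0$. By (R6), the function $h$ does not decrease along either of the two paths in the polygon from $x$ to the opposite vertex. If $b\in A$, it follows that the polygon contains a path in $X_{n+1}$ from $xa$ to $xb$. If $b\in U$, then $(xb)^{-1}\alpha=\beta$, and the polygon contains a path in $X_{n+1}$ from $xa$ to $xba$.

Consequently the vertices $xa$ with $a\in A$, which are the neighbours of $x$ in $X_{n+1}$, lie in a single component $c(x)$ of $X_{n+1}$. Moreover $c(xu)=c(x)$ for $u\in U$. For a vertex $y$ of $X_{n+1}$, let $c(y)$ be the component containing it. Then $c$ takes equal values at the two ends of every edge of $X_n$. So it is constant, and $X_{n+1}$ is non-empty and connected.
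\end{proof}

We end by comparing Theorem~\ref{thm:char} with \cite[Theorem 1.2]{CP11}. For $T\subset S$, let $T^\perp$ be the set of elements of $S\setminus T$ commuting with all of $T$. The criterion stated there has three conditions:
\begin{enumerate}[(a)]
\item $S$ has no spherical irreducible component;
\item one cannot disconnect the Coxeter graph by removing a set $I\cup T^\perp$, where $T$ is irreducible and $I\subset T$ is non-empty and spherical;
\item a requirement on those odd components of $S$ which lie in $T^\perp$ for some irreducible spherical $T$.
\end{enumerate}
Here the odd components are the components of the graph formed by the pairs with $m_{st}$ odd.

\begin{example}\label{ex}
Let $S=\{r,a,t,b,c\}$, with
$$m_{at}=m_{bc}=\infty,\qquad m_{rt}=m_{rb}=m_{rc}=2,$$
and with the five remaining labels equal to $3$. The set $K=\{r,b,c\}$ has the spherical component $\{r\}$, and $S\setminus K=\{a,t\}$ is disconnected. By Theorems~\ref{thm:char} and~\ref{thm:main}, the group $W$ is not bipolar.

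On the other hand, $S$ is irreducible and non-spherical and is a single odd component. So (a) holds and (c) is vacuous. The only sets whose removal disconnects the Coxeter graph are $\{r,a,t\}$ and $\{r,b,c\}$. The first is irreducible and non-spherical, so it is not of the form $I\cup T^\perp$. If the second were of this form, we would have $I=\{r\}$ and $T^\perp=\{b,c\}$. Then $T\subset\{b,c\}^\perp=\{r\}$, which forces $t\in T^\perp$, a contradiction. So (b) holds as well.
\end{example}

The original proof of rigidity in \cite{CP11} does not use this criterion and is unaffected.

\appendix
\section{Poles}\label{app}

Let $\Wall$ be the wall of $s\in S$. A \textbf{pole} is a sequence $U_1\supset U_2\supset\cdots$ in which $U_k$ is a component of $X\setminus\Nb_k(\Wall)$. One may equally use the centraliser of $s$ in place of $\Wall$, as the two are at finite Hausdorff distance. In \cite[Definition 3.2]{CP11} the element $s$ is called bipolar if there are exactly two poles, and this is then shown to agree with the definition we have used. Our proof of Theorem~\ref{thm:main} does not need that equivalence.

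Call a component of $X\setminus\Nb_k(\Wall)$ \textbf{deep} if it lies in no $\Nb_n(\Wall)$. Every component contains a vertex at distance $k+\frac12$ from $\Wall$, and the centraliser of $s$ has finitely many orbits of such vertices. Hence the components which are not deep all lie in $\Nb_n(\Wall)$ for a single $n=n(k)\geq k$. It follows that each deep component of $X\setminus\Nb_k(\Wall)$ contains a deep component of $X\setminus\Nb_{k+1}(\Wall)$, and so occurs in a pole. Conversely, all members of a pole are deep.

Suppose now that every $s\in S$ has exactly two poles. Since $s$ swaps the half-spaces, each of them contains exactly one deep component of $X\setminus\Nb_k(\Wall)$, and this component contains all its vertices outside $\Nb_n(\Wall)$. In particular the orbits in $\Phi$ are infinite. Choose one $n$ that works for all $s\in S$. Then the proof of Proposition~\ref{prop:match} yields \eqref{eq:agree} with $E_n$ in place of $E_k$, and the rest of Section~\ref{sec:rig} goes through with the same replacement.

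\end{document}
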